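\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}
\DeclareRobustCommand{\qbinom}{\genfrac{\lbrack}{\rbrack}{0pt}{}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ct}{ct}
\newcommand{\bs}{\boldsymbol}
\newcommand{\F}{\mathbb{F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Commutator Fibres: Finite Linear and Unitary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garion and Shalev proved that almost every element of a large finite simple group $H$ is a commutator in $(1+o(1))|H|$ ways. For $H = SL_n(\F_q), SU_n(\F_q)$ and their simple quotients, we find the asymptotic size of every non-central fibre of the commutator map as $n \to \infty$, uniformly in $q$. For elements of bounded support in $GL_n(\F_q)$ and $U_n(\F_q)$ we also obtain exact generating series in terms of theta functions.
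\end{abstract}
\maketitle

\section{Introduction}
\noindent
Let $G_n$ be either $GL_n(\F_q)$ or $U_n(\F_q)$, and let $H_n$ be its subgroup of matrices of determinant $1$. We count the ways of writing a given element of these groups as a commutator. For a finite group $H$ and $g \in H$, put
\[
N_H(g) = \frac{|\{(x,y) \in H \times H \mid [x,y] = g\}|}{|H|},
\]
so that $N_H$ has average value $1$. We prove an asymptotic formula for $N_{H_n}(g)$ that holds for every non-central $g$ as $n \to \infty$. We also find exact generating series when $g-1$ has bounded rank.

The symmetric groups show what kind of exact answer to expect. If $a_n$ is the number of pairs in $S_n$ whose commutator is a $3$-cycle, then
\[
\sum_{n \geq 0} \frac{a_n}{n!} u^n = \prod_{i \geq 1} \frac{1}{1-u^i} \cdot \frac{3}{8}\sum_{m \geq 1} \bigl(\sigma_3(m) - (2m-1)\sigma_1(m)\bigr) u^m,
\]
where $\sigma_k(m) = \sum_{d \mid m} d^k$. The first factor counts conjugacy classes, and the second is a sum of quasimodular forms. Eskin and Okounkov \cite{EO} showed that this pattern persists for any fixed cycle type. Their proof combines a theorem of Kerov and Olshanski \cite{KO}, that central characters are shifted symmetric functions, with a theorem of Bloch and Okounkov \cite{BO} on averages of such functions.

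For a non-abelian finite simple group $H$, the solution of the Ore conjecture \cite{LOST} says that $N_H(g) > 0$ for all $g$. Garion and Shalev \cite{GS} showed that $N_H(g) = 1+o(1)$ for almost all $g$, which leaves the problem of finding the sizes of the remaining fibres. For $SL_n(\F_q)$ with $n$ fixed, Larsen and Lu \cite{LL} bounded $N_H$ on non-central elements, and Lu \cite{Lu} studied the regular semisimple and central fibres. Transvections are known to behave exceptionally in that regime; see \cite{Malle}, and \cite{Neubauer} for the analogous variety of matrices. When $n \to \infty$, the relevant statistic is the \emph{support} of $g$, the codimension of its largest eigenspace. The character bound of Larsen and Tiep \cite{LT} implies that $N_{H_n}(g) \to 1$ when the support tends to infinity. It does not determine the fibres over elements of small support.

In this paper we determine all of these fibres asymptotically. Let $\epsilon = 1$ in the linear case and $\epsilon = -1$ in the unitary case. Suppose that $g \in H_n$ has support $s$ with $1 \leq s < n/2$, and that the eigenvalue on its largest eigenspace has multiplicative order $e$. Unless $g$ is a transvection, we show that
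\[
N_{H_n}(g) = \prod_{i \geq 1} \frac{1-\epsilon u^i}{1-qu^i} + o(1), \qquad \text{where } u = (\epsilon q)^{-se}.
\]
For a transvection $g$, we have, up to $o(1)$,
\[
N_{SL_n(\F_q)}(g) = n - 1 - \frac{2}{q-1} - \sum_{i \geq 1} \frac{1}{q^i-1}, \qquad
N_{SU_n(\F_q)}(g) = \begin{cases} q^{-1} - q^{-4} + q^{-9} - \cdots & n \text{ odd}, \\ 1 - q^{-1} + q^{-4} - \cdots & n \text{ even}. \end{cases}
\]
The errors are uniform in $q$ and $g$ (Theorem \ref{main_theorem}). In particular, \emph{every} element of $PSL_n(\F_q)$ is a commutator in at least $(1-o(1))|PSL_n(\F_q)|$ ways. We also prove an analogue for $G_n$ of the theorem of Eskin and Okounkov (Theorem \ref{series_theorem}). We do not treat symplectic or orthogonal groups, nor the limit $q \to \infty$ with $n$ fixed.

Both theorems come from a formula for the central characters of a class of bounded support, valid for all $n$ and all irreducible characters at once. To obtain it, we count each element $g$ together with a subspace containing the image of $g-1$, and then remove the subspace by a triangular change of basis whose entries are Laurent polynomials in $q^n$. Recording such a bound on the support is a technique of Ivanov and Kerov \cite{IK}, which Kannan and Ryba \cite{KR} developed for classical groups. We carry it out with Hall--Littlewood functions, so that a single computation covers the linear and unitary cases.

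Section 2 collects what we need about the characters of $G_n$ and states the Bloch--Okounkov theorem. The formula for central characters is proved in Section 3, and in Section 4 we sum it to get generating series. In Section 5 we turn it into estimates for character ratios. Section 6 passes from $G_n$ to $H_n$ and proves the asymptotic formula.

\section{Background}
\subsection{Conjugacy Classes and Characters}
For a finite group $H$, the formula of Frobenius states that
\begin{equation} \label{frobenius}
N_H(g) = \sum_{\chi \in \Irr(H)} \frac{\chi(g)}{\chi(1)}.
\end{equation}
We now recall how the classes and characters of $G_n$ are labelled. The references are \cite[Chapter IV]{Mac} for linear groups and \cite{Wall, TV} for unitary groups. For a partition $\lambda$ we write $\lambda'$ for its conjugate, $m_i(\lambda)$ for the number of parts equal to $i$, and $\mathbf{n}(\lambda) = \sum_i \binom{\lambda_i'}{2}$.

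Put $Q = \epsilon q$ and $M = \overline{\F}_q^\times$, and let $M_r = \{x \in M \mid x^{Q^r} = x\}$. The group $M_1$ has order $q - \epsilon$. It is the group of scalars in $G_n$, and also the image of the determinant. Let $L$ be the direct limit of the character groups of the $M_r$ under the transposes of the norm maps. Both $M$ and $L$ are isomorphic to the group of elements of $\mathbb{Q}/\mathbb{Z}$ of order prime to $q$. By an \emph{orbit} in $M$ or $L$ we mean an orbit of the $Q$-th power map. We use $f$ for orbits in $M$ and $\varphi$ for orbits in $L$. The size of an orbit is $d(f)$ or $d(\varphi)$, and we set $Q_f = Q^{d(f)}$ and $Q_\varphi = Q^{d(\varphi)}$.

\begin{definition}
A \emph{multipartition} on $M$ is a finitely supported function $\bs\mu$ from $M$ to partitions that is constant on orbits. Its size is $|\bs\mu| = \sum_{x \in M} |\bs\mu(x)|$. Multipartitions on $L$ are defined in the same way.
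\end{definition}

The \emph{type} of $g \in G_n$ is the multipartition $\bs\mu$ for which $\bs\mu(x)$ lists the sizes of the Jordan blocks of $g$ with eigenvalue $x$. This identifies the conjugacy classes of $G_n$ with the multipartitions on $M$ of size $n$, and
\begin{equation} \label{centraliser}
|C_{G_n}(g)| = q^{\sum_{x} \sum_i (\bs\mu(x)_i')^2} \prod_f \prod_{i \geq 1} \prod_{h=1}^{m_i(\bs\mu(f))} (1 - Q_f^{-h}).
\end{equation}
We will often use the following estimate. If $v$ is real with $|v| \geq 2$, and $I$ is any set of positive integers, then
\begin{equation} \label{euler_bound}
\tfrac{1}{4} \leq \prod_{h \in I} (1 - v^{-h}) \leq 3.
\end{equation}
The number $k_n$ of conjugacy classes of $G_n$ is given by
\[
K(u) = \sum_{n \geq 0} k_n u^n = \prod_{i \geq 1} \frac{1 - \epsilon u^i}{1 - qu^i}.
\]
We put $k_x = 0$ if $x$ is not an integer.

The irreducible characters $\chi^{\bs\lambda}$ of $G_n$ are labelled by the multipartitions $\bs\lambda$ on $L$ of size $n$. In our convention the trivial character has $\bs\lambda(1) = (n)$. If $\eta$ is a character of $M_1$, then multiplying $\chi^{\bs\lambda}$ by $\eta \circ \det$ translates the label $\bs\lambda$ by $\eta$; we call this \emph{twisting} by $\eta$. For a scalar $z \in M_1$ we have
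\begin{equation} \label{scalar}
\frac{\chi^{\bs\lambda}(z)}{\chi^{\bs\lambda}(1)} = \prod_\varphi \xi_\varphi(z)^{|\bs\lambda(\varphi)|},
\end{equation}
where $\xi_\varphi \in \varphi$ is viewed as a character of $M_{d(\varphi)}$. We denote this number by $z^{\bs\lambda}$. Note that it does not depend on $\bs\lambda(1)$.

\begin{lemma} \label{counting_lemma}
\begin{enumerate}
\item We have $k_n \leq 9q^n$.
\item If $z \in M_1$ has order $e$, then $\sum_{|\bs\lambda| = n} z^{\bs\lambda} = k_{n/e}$.
\item Let $\eta$ be a character of $M_1$ of order $d$. The multipartitions on $L$ of size $n$ fixed by $\eta$ are in bijection with the multipartitions on $L$ of size $n/d$, in a way that preserves the length of the longest row.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $(1-qu)K(u) = \sum_i \alpha_i u^i$. Then
\[
k_n \leq q^n \sum_i |\alpha_i| q^{-i} \leq q^n \prod_{i \geq 1} \frac{1+2^{-i}}{1-2^{-i}} \leq 9 q^n.
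\]
The sum in (2) is the trace of translation by $z$ on class functions, so it counts the types of size $n$ that are invariant under multiplication by $z$. The map $x \mapsto x^e$ identifies $M/\langle z \rangle$ with $M$ and commutes with $Q$-th powers. Hence these types correspond to the multipartitions of size $n/e$. The same argument in $L$ gives (3).
\end{proof}

\subsection{Symmetric Functions and the Character Table}
Take an alphabet $X_f$ for each orbit in $M$ and an alphabet $Y_\varphi$ for each orbit in $L$. Let $\Lambda_X$ and $\Lambda_Y$ be the complex algebras of functions that are symmetric in each $X_f$ and in each $Y_\varphi$, respectively. They are graded by $\deg p_b(X_f) = b\,d(f)$ and $\deg p_a(Y_\varphi) = a\,d(\varphi)$, and they are bialgebras in which the power sums are primitive. There is a unique graded bialgebra pairing between them such that
\begin{equation} \label{pairing}
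\langle p_a(Y_\varphi), p_b(X_f) \rangle = \frac{b}{Q^r - 1} \sum_{x \in f} \xi_\varphi(x) \qquad \text{when } a\,d(\varphi) = b\,d(f) = r.
\end{equation}
Here $\xi_\varphi \in \varphi$ is viewed as a character of $M_r$. In terms of Schur functions and Hall--Littlewood functions, define
\[
S_{\bs\lambda} = \prod_\varphi s_{\bs\lambda(\varphi)}(Y_\varphi), \qquad
P_{\bs\mu} = \prod_f Q_f^{-\mathbf{n}(\bs\mu(f))} P_{\bs\mu(f)}(X_f; Q_f^{-1}).
\]

\begin{theorem}[Green \cite{Green}, Lusztig--Srinivasan \cite{LS}, Kawanaka \cite{Kawanaka}] \label{character_table}
If $g \in G_n$ has type $\bs\mu$, then
\[
\frac{\chi^{\bs\lambda}(g)}{|C_{G_n}(g)|} = \pm \langle S_{\bs\lambda}, P_{\bs\mu} \rangle,
\]
where the sign depends only on $\bs\lambda$.
\end{theorem}
\noindent
This is the characteristic map of \cite[Chapter IV]{Mac} and \cite{TV}. Those references have an extra factor $(-1)^{r-1}$ in \eqref{pairing}. Omitting it conjugates each partition $\bs\lambda(\varphi)$ and changes the sign in the theorem.

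\subsection{The Bloch--Okounkov Theorem}
For a function $F$ on partitions, let
\[
\langle F \rangle_u = \frac{\sum_\lambda F(\lambda) u^{|\lambda|}}{\sum_\lambda u^{|\lambda|}} \in \mathbb{C}[[u]].
\]
We use the theta function
\[
\vartheta(t;u) = (t^{1/2} - t^{-1/2}) \prod_{i \geq 1} \frac{(1-tu^i)(1-t^{-1}u^i)}{(1-u^i)^2}
\]
and its derivatives $\vartheta^{(k)} = (t\, \partial/\partial t)^k \vartheta$. If $t \neq 1$, then $\vartheta(t;u)$ is invertible in $\mathbb{C}[[u]]$.

\begin{theorem}[\cite{BO}] \label{BO_theorem}
Let $t_1, \ldots, t_m$ be complex numbers of modulus greater than $1$, with chosen square roots. For $I \subseteq \{1, \ldots, m\}$ put $t_I = \prod_{h \in I} t_h$. Then
\[
\Bigl\langle \prod_{h=1}^m \sum_{i \geq 1} t_h^{\lambda_i - i + 1/2} \Bigr\rangle_u
\]
is a polynomial in the series $\vartheta^{(k)}(t_I;u)$, for $k \geq 0$ and any $I$, and $\vartheta(t_I;u)^{-1}$, for $I \neq \varnothing$. When $m=1$ it equals $\vartheta(t_1;u)^{-1}$.
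\end{theorem}

\section{Central Characters of Stable Classes}
\noindent
We use the labelling of Wan and Wang \cite{WW} to follow one conjugacy class through all of the groups $G_n$.

\begin{definition}
The \emph{modified type} of an element of type $\bs\mu$ is obtained by deleting the first column of $\bs\mu(1)$. Let $C_{\bs\nu,n} \in \mathbb{Z}G_n$ be the sum of the elements of modified type $\bs\nu$. For $|\bs\lambda| = n$, put
\[
\omega_{\bs\lambda}(\bs\nu) = \frac{\chi^{\bs\lambda}(C_{\bs\nu,n})}{\chi^{\bs\lambda}(1)}.
\]
\end{definition}
\noindent
Thus $C_{\bs\nu,n}$ is a class sum or zero, and an element $g$ of modified type $\bs\nu$ has $\rk(g-1) = |\bs\nu|$.

For a partition $\nu$ and an integer $m \geq |\nu| + \nu_1'$, let $\nu[m]$ be the partition of $m$ with columns $m - |\nu|, \nu_1', \nu_2', \ldots$. For smaller $m$ we set $P_{\nu[m]} = 0$. Let
\[
\mathcal{R} = \mathbb{Q}[v^{\pm 1}, (v-1)^{-1}, (v^2-1)^{-1}, \ldots].
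\]

\begin{lemma} \label{pieri_lemma}
There are polynomials $c_{\nu\pi} \in \mathcal{R}[\tau]$, for partitions $\pi \subseteq \nu$, such that for every integer $m$,
\[
P_{\nu[m]}(X;v^{-1}) = \sum_{\pi \subseteq \nu} c_{\nu\pi}(v^{-m}) \, P_\pi(X;v^{-1}) \, e_{m-|\pi|}(X).
\]
\end{lemma}
\begin{proof}
Every partition of $m$ is $\pi[m]$ for a unique $\pi$. In this notation the Pieri rule \cite[III (3.2)]{Mac} reads
\[
P_\nu \, e_{m-|\nu|} = \sum_\pi \qbinom{m - |\pi| - \pi_1'}{\nu_1' - \pi_1'}_{v^{-1}} \prod_{i \geq 1} \qbinom{\pi_i' - \pi_{i+1}'}{\pi_i' - \nu_{i+1}'}_{v^{-1}} P_{\pi[m]}.
\]
A nonzero term has $m - |\pi| \geq \nu_1' \geq \pi_1' \geq \nu_2' \geq \pi_2' \geq \cdots$, so $\pi \subseteq \nu \subseteq \pi[m]$. In particular the identity also holds for $m < |\nu|$, when both sides vanish. Only the first Gaussian binomial coefficient depends on $m$. Its upper entry is non-negative whenever $P_{\pi[m]} \neq 0$, and then it is the value at $\tau = v^{-m}$ of a fixed element of $\mathcal{R}[\tau]$. The coefficient for $\pi = \nu$ is $1$. So these identities form a unitriangular system over $\mathcal{R}[\tau]$, and we invert it.
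\end{proof}

\begin{remark}
For $v = q$, the product $P_\nu \, e_{m-|\nu|}$ corresponds, up to a power of $q$, to the class function that counts the subspaces $W \supseteq \operatorname{im}(g-1)$ on which $g \in GL_m(\F_q)$ is unipotent of type $\nu$. This is the form in which we use the technique of \cite{IK, KR}.
\end{remark}

\noindent
Next we deal with the dependence on the character. Let $\delta_v$ be the specialisation of symmetric functions with $\delta_v(p_a) = (1-v^a)^{-1}$. By \cite[I.3, Example 2]{Mac},
\begin{equation} \label{hook}
\delta_v(s_\lambda) = v^{\mathbf{n}(\lambda)} \prod_{\square \in \lambda} \frac{1}{1 - v^{h(\square)}},
\end{equation}
where $h(\square)$ is the hook length. For $a \geq 1$ define
\[
\wp_a(\lambda;v) = \sum_{i \geq 1} v^{a(\lambda_i - i + 1)}.
\]
This converges for $|v| > 1$ and, after summing the geometric tail, lies in $\mathcal{R}$. The next lemma is a known property of $q$-shifted Schur functions (compare \cite{Okounkov}). We include a proof because we need to control the coefficients.

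\begin{lemma} \label{shifted_lemma}
Give $\wp_a$ weight $a$. For each partition $\kappa$ there is a polynomial $s_\kappa^*$ in $\wp_1, \wp_2, \ldots$, with coefficients in $\mathcal{R}$ and of weight at most $|\kappa|$, such that for all partitions $\lambda$,
\[
\frac{\delta_v(s_{\lambda/\kappa})}{\delta_v(s_\lambda)} = s_\kappa^*(\lambda;v).
\]
\end{lemma}
\begin{proof}
Let $l \geq |\kappa|$, and suppose that $\lambda$ has at most $l$ parts. Put $\alpha_i = \lambda_i + l - i$, $\beta_j = \kappa_j + l - j$ and $y_i = v^{\lambda_i - i + 1}$. The Jacobi--Trudi identity gives $s_{\lambda/\kappa} = \det(h_{\alpha_i - \beta_j})_{i,j=1}^l$. Apply $\delta_v$ and multiply row $i$ by $\prod_{b=1}^{\alpha_i}(1-v^b)$. By \eqref{hook}, the $(i,j)$ entry becomes
\[
\prod_{b=0}^{\beta_j - 1} (1 - v^{l-1-b} y_i).
\]
This is also correct if $\beta_j > \alpha_i$, when it vanishes. The resulting determinant is an antisymmetric polynomial in the $y_i$ of degree at most $|\kappa| + \binom{l}{2}$. For $\kappa = \varnothing$ it is the Vandermonde determinant times a unit of $\mathbb{Z}[v^{\pm 1}]$. Hence the ratio in the lemma is $F_l(y_1, \ldots, y_l)$, where $F_l$ is a symmetric polynomial over $\mathbb{Z}[v^{\pm 1}]$ of degree at most $|\kappa|$.

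Since $l \geq |\kappa|$, we can write $F_l$ uniquely as a polynomial over $\mathcal{R}$, of weight at most $|\kappa|$, in the functions
\[
y_1^a + \cdots + y_l^a + \frac{v^{-al}}{1-v^{-a}},
\]
whose values are the $\wp_a(\lambda;v)$. The points $(y_1, \ldots, y_l)$ coming from partitions are Zariski dense, so $F_{l+1}(y_1, \ldots, y_l, v^{-l}) = F_l(y_1, \ldots, y_l)$. By uniqueness, the polynomial does not depend on $l$.
\end{proof}

\noindent
For a multipartition $\bs\lambda$ on $L$, put $\wp_{a,\varphi}(\bs\lambda) = \wp_a(\bs\lambda(\varphi); Q_\varphi)$. We give $\wp_{a,\varphi}$ weight $a\,d(\varphi)$, and $\tau$ weight $0$. From now on, $c$ denotes a positive number that depends only on $s$ and may change from one occurrence to the next. Since $q \geq 2$, any constant depending only on $s$ is at most $q^c$.

\begin{theorem} \label{central_character_theorem}
Let $\bs\nu$ be a multipartition on $M$ of size $s$. There is a complex polynomial $\Psi_{\bs\nu}$ in $\tau$ and the $\wp_{a,\varphi}$, of weight at most $s$, such that for all $n \geq 0$ and all $\bs\lambda$ of size $n$,
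\[
\omega_{\bs\lambda}(\bs\nu) = Q^{sn} \, \Psi_{\bs\nu}\bigl(Q^{-n}, \wp_{a,\varphi}(\bs\lambda)\bigr).
\]
The absolute values of the coefficients of $\Psi_{\bs\nu}$ sum to at most $q^c$.
\end{theorem}
\begin{proof}
Write $e_m = e_m(X_1)$. The series $\sum_m e_m = \exp \sum_b (-1)^{b-1} p_b(X_1)/b$ is group-like, so pairing with it is an algebra homomorphism $\Lambda_Y \to \mathbb{C}$. By \eqref{pairing}, it sends $p_a(Y_\varphi)$ to $(-1)^{a\,d(\varphi)}(1 - Q_\varphi^a)^{-1}$. Hence
\begin{equation} \label{degree_pairing}
\langle S_{\bs\lambda}, e_n \rangle = (-1)^n \prod_\varphi \delta_{Q_\varphi}(s_{\bs\lambda(\varphi)}).
\end{equation}
Let $F \in \Lambda_X$ be homogeneous of degree $j$. The coproduct of $s_\lambda$ is $\sum_\kappa s_\kappa \otimes s_{\lambda/\kappa}$, so Lemma \ref{shifted_lemma} gives
\begin{equation} \label{skew_pairing}
\frac{\langle S_{\bs\lambda}, F e_{n-j} \rangle}{\langle S_{\bs\lambda}, e_n \rangle}
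= (-1)^j \sum_{|\bs\kappa| = j} \langle S_{\bs\kappa}, F \rangle \prod_\varphi s^*_{\bs\kappa(\varphi)}(\bs\lambda(\varphi); Q_\varphi).
\end{equation}
The right side is a polynomial in the $\wp_{a,\varphi}(\bs\lambda)$ of weight at most $j$, and this polynomial does not depend on $n$.

Let $\bs\mu$ be the type of size $n$ with modified type $\bs\nu$, and put $P_{\bs\mu} = 0$ if there is none. The type of the identity element corresponds to $Q^{-\binom{n}{2}} e_n$. By Theorem \ref{character_table},
\begin{equation} \label{omega_pairing}
\omega_{\bs\lambda}(\bs\nu) = Q^{\binom{n}{2}} \frac{\langle S_{\bs\lambda}, P_{\bs\mu} \rangle}{\langle S_{\bs\lambda}, e_n \rangle}.
\end{equation}
With $\nu = \bs\nu(1)$ we have $\bs\mu(1) = \nu[n - s + |\nu|]$ and $\mathbf{n}(\bs\mu(1)) = \binom{n-s}{2} + \mathbf{n}(\nu)$. The other components of $\bs\mu$ do not depend on $n$. So Lemma \ref{pieri_lemma} gives, for all $n$,
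\[
P_{\bs\mu} = Q^{-\binom{n-s}{2}} \sum_{j=0}^s F_j(Q^{-n}) \, e_{n-j},
\]
where $F_j \in \Lambda_X[\tau]$ is independent of $n$ and has coefficients that are homogeneous of degree $j$. We substitute this into \eqref{omega_pairing} and apply \eqref{skew_pairing}. Since $\binom{n}{2} - \binom{n-s}{2} = sn - \binom{s+1}{2}$, this produces $\Psi_{\bs\nu}$.

It remains to bound the coefficients. Expand each $S_{\bs\kappa}$ and $F_j$ in power sums. These expansions, and the polynomials $s_\kappa^*$, involve only elements from a finite subset of $\mathcal{R}$ depending on $s$, evaluated at $v = Q^d$ with $1 \leq d \leq s$. Each such value has modulus at most $q^c$. The numbers \eqref{pairing} with $r \leq s$ have modulus at most $s$. Finally, there are at most $q^c$ multipartitions $\bs\kappa$ of size at most $s$, and the length of every other sum or product is bounded in terms of $s$.
\end{proof}

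\noindent
When $s=1$ we can be explicit. Put $[n]_Q = (Q^n-1)/(Q-1)$ and
\[
\ct(\lambda) = \sum_{(i,j) \in \lambda} Q^{j-i} = \frac{\wp_1(\lambda;Q) - \wp_1(\varnothing;Q)}{Q-1}.
\]
For transvections in $GL_n(\F_q)$, formulas equivalent to the following one appear in \cite{Hildebrand, GH}.

\begin{proposition} \label{rank_one_ratio}
Let $g \in G_n$ have $\rk(g-1) = 1$ and determinant $\alpha$. Put
\[
R(\bs\lambda) = \frac{1}{[n]_Q} \sum_{\eta} \eta(\alpha) \ct(\bs\lambda(\eta)),
\]
where $\eta$ runs over the characters of $M_1$. Then $\chi^{\bs\lambda}(g)/\chi^{\bs\lambda}(1)$ equals $R(\bs\lambda)$ if $\alpha \neq 1$, and equals $(Q^{n-1}R(\bs\lambda) - 1)/(Q^{n-1} - 1)$ if $\alpha = 1$.
\end{proposition}
\begin{proof}
By Lemma \ref{shifted_lemma}, $s^*_{(1)}(\lambda;Q)$ is an affine function of $\ct(\lambda)$. It is $0$ at $\varnothing$ and $1-Q$ at $(1)$, so it equals $(1-Q)\ct(\lambda)$. Let $\bs\mu$ and $\bs\nu$ be the type and modified type of $g$. If $\alpha \neq 1$, then $P_{\bs\mu} = Q^{-\binom{n-1}{2}} p_1(X_\alpha) e_{n-1}$. Now \eqref{skew_pairing} and \eqref{omega_pairing} give $\omega_{\bs\lambda}(\bs\nu) = Q^{n-1}[n]_Q R(\bs\lambda)$. If $\alpha = 1$, the Pieri rule gives
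\[
P_{\bs\mu} = Q^{-\binom{n-1}{2}} \bigl(p_1(X_1) e_{n-1} - Q^{1-n}[n]_Q \, e_n\bigr),
\]
and so $\omega_{\bs\lambda}(\bs\nu) = [n]_Q (Q^{n-1} R(\bs\lambda) - 1)$. In both cases we divide by the size of the class. This is the value of $\omega_{\bs\lambda}(\bs\nu)$ at the trivial character, where $R = 1$.
\end{proof}

\section{Generating Series for Commutators}

\begin{definition}
Fix a square root of $Q$. Let $\mathcal{T}$ be the subalgebra of $\mathbb{C}[[u]]$ generated by the series $\vartheta^{(k)}(Q^a;u^d)$ for $k, a \geq 0$ and $d \geq 1$, together with $\vartheta(Q^a;u^d)^{-1}$ for $a, d \geq 1$.
\end{definition}

\begin{theorem} \label{series_theorem}
Let $\bs\nu_1, \ldots, \bs\nu_r$ be multipartitions on $M$. Let $D_n$ be the number of solutions of $[x,y] = g_1 \cdots g_r$ in $G_n$ in which each $g_i$ has modified type $\bs\nu_i$. There are a finite set $J \subseteq \mathbb{Z}$ and elements $E_j \in \mathcal{T}$ such that
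\[
\sum_{n \geq 0} \frac{D_n}{|G_n|} u^n = \sum_{j \in J} K(Q^j u) E_j(Q^j u).
\]
\end{theorem}
\begin{proof}
By \eqref{frobenius} we have $D_n/|G_n| = \sum_{|\bs\lambda| = n} \prod_i \omega_{\bs\lambda}(\bs\nu_i)$. By Theorem \ref{central_character_theorem}, the summand is a fixed linear combination of terms $Q^{jn} \prod_\varphi F_\varphi(\bs\lambda(\varphi))$. Here each $F_\varphi$ is a monomial in the functions $\wp_a(\,\cdot\,;Q_\varphi)$, and all but finitely many $F_\varphi$ equal $1$. The partitions $\bs\lambda(\varphi)$ vary independently, and $K(u) = \prod_\varphi \sum_\lambda u^{d(\varphi)|\lambda|}$. Therefore
\[
\sum_{\bs\lambda} u^{|\bs\lambda|} \prod_\varphi F_\varphi(\bs\lambda(\varphi)) = K(u) \prod_\varphi \langle F_\varphi \rangle_{u^{d(\varphi)}}.
\]
The last product lies in $\mathcal{T}$ by Theorem \ref{BO_theorem}. The factor $Q^{jn}$ replaces $u$ by $Q^j u$.
\end{proof}

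\noindent
In rank one we need the explicit series, including the effect of a scalar factor. Put
\[
B(u) = \prod_{i \geq 1} \frac{(1-u^i)^2}{(1-Qu^i)(1-Q^{-1}u^i)}.
\]
This product also appears in the work of Hausel, Letellier and Rodriguez-Villegas \cite{HLR} on generic character varieties of the punctured torus.

\begin{proposition} \label{rank_one_series}
Let $g = zg_0 \in H_n$, where $z \in M_1$ has order $e$ and $\rk(g_0 - 1) = 1$. Let $b_n$ be the coefficient of $u^n$ in $K(u^e)(B(u) - 1)$. Then
\[
\frac{N_{G_n}(g)}{q - \epsilon} =
\begin{cases}
\dfrac{Q\, b_n}{(Q-1)(Q^n-1)} & \text{if } \det(g_0) \neq 1, \\[3ex]
\dfrac{1}{Q^{n-1}-1} \left( \dfrac{Q^n\, b_n}{(Q-1)(Q^n-1)} - \dfrac{k_{n/e}}{q-\epsilon} \right) & \text{if } \det(g_0) = 1.
\end{cases}
\]
\end{proposition}
\begin{proof}
Apply Proposition \ref{rank_one_ratio} to $g_0$, whose determinant is $\alpha = z^{-n}$. Twisting by $\eta$ multiplies $z^{\bs\lambda}$ by $\eta(z^n) = \eta(\alpha)^{-1}$. So each of the $q - \epsilon$ characters $\eta$ makes the same contribution to $\sum_{\bs\lambda} z^{\bs\lambda} R(\bs\lambda)$, and
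\[
\sum_{|\bs\lambda| = n} z^{\bs\lambda} R(\bs\lambda) = \frac{q-\epsilon}{[n]_Q} \sum_{|\bs\lambda| = n} z^{\bs\lambda} \ct(\bs\lambda(1)).
\]
Since $z^{\bs\lambda}$ does not depend on $\bs\lambda(1)$, Lemma \ref{counting_lemma}(2) shows that the last sum is the coefficient of $u^n$ in $K(u^e) \langle \ct \rangle_u$. The case $m=1$ of Theorem \ref{BO_theorem} gives
\[
\langle \ct \rangle_u = \frac{Q}{(Q-1)^2} (B(u) - 1).
\]
Both formulas now follow from \eqref{frobenius}, using Lemma \ref{counting_lemma}(2) once more when $\alpha = 1$.
\end{proof}

\begin{example}
For $GL_n(\F_2)$ we have $K(u) = 1 + u + 3u^2 + 6u^3 + \cdots$ and $B(u) = 1 + \frac{1}{2}u + \frac{7}{4}u^2 + \frac{27}{8}u^3 + \cdots$. So $b_3 = \frac{53}{8}$, and a transvection $g \in GL_3(\F_2)$ has $N_{G_3}(g) = \frac{11}{21}$. The character table of this group gives the same value, $1 - \frac{1}{3} - \frac{1}{3} + \frac{2}{6} - \frac{1}{7} + \frac{0}{8}$.
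\end{example}

\section{Character Estimates}

\begin{definition}
The \emph{depth} of $\chi^{\bs\lambda} \in \Irr(G_n)$ is $n - \max_\varphi \bs\lambda(\varphi)_1$.
\end{definition}
\noindent
When it is less than $n/2$, the depth is the level in the sense of \cite{GLT}. The characters of depth $0$ are the twists of the trivial character.

\begin{lemma} \label{depth_lemma}
There are at most $36q^{j+1}$ irreducible characters of $G_n$ of depth $j$, and each has degree at least $q^{nj/2}/(4 \cdot 3^{j+1})$.
\end{lemma}
\begin{proof}
Put $a = n-j$. If $a = 1$, the count follows from Lemma \ref{counting_lemma}(1). Otherwise, $\bs\lambda$ is determined by an orbit carrying a row of length $a$, together with the multipartition that remains when this row is deleted. There are at most $2q^d$ orbits of size $d$. So the number of characters is at most $\sum_{d \geq 1} 2q^d \cdot 9q^{n-da} \leq 36 q^{j+1}$.

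By Theorem \ref{character_table}, \eqref{degree_pairing} and the bound $|G_n| \geq q^{n^2}/4$,
\[
\chi^{\bs\lambda}(1) \geq \tfrac{1}{4} q^{\binom{n+1}{2}} \prod_\varphi |\delta_{Q_\varphi}(s_{\bs\lambda(\varphi)})|.
\]
The hook lengths of a partition $\lambda$ sum to $\mathbf{n}(\lambda) + \sum_i \binom{\lambda_i+1}{2}$, and those in any one row are distinct. So \eqref{hook} and \eqref{euler_bound} give $|\delta_v(s_\lambda)| \geq 3^{-\lambda_1'} |v|^{-\sum_i \binom{\lambda_i+1}{2}}$. The partitions $\bs\lambda(\varphi)$ have at most $j+1$ rows in total, and
\[
\sum_\varphi d(\varphi) \sum_i \binom{\bs\lambda(\varphi)_i + 1}{2} \leq \frac{n(n-j+1)}{2}.
\]
The bound on the degree follows.
\end{proof}

\begin{proposition} \label{ratio_proposition}
Let $g_0 \in G_n$ have $\rk(g_0 - 1) = s \geq 1$, and let $\chi = \chi^{\bs\lambda}$ have depth $j$.
\begin{enumerate}
\item We have $|\chi(g_0)|/\chi(1) \leq q^{c - sj}$.
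\item If $j \leq n/4$ and $\bs\lambda(1)_1 = n-j$, then $|\chi(g_0)/\chi(1) - Q^{-sj}| \leq q^{c - sj - n/2}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\bs\nu$ be the modified type of $g_0$ and let $Z$ be the size of its class, so that $\chi(g_0)/\chi(1) = \omega_{\bs\lambda}(\bs\nu)/Z$. In \eqref{centraliser} the exponent of $q$ is at most $(n-s)^2 + s^2$, and at most $s+1$ of the multiplicities $m_i(\bs\mu(f))$ are nonzero. By \eqref{euler_bound}, it follows that $Z \geq q^{2sn-c}$.

If $\wp_{a,\varphi}$ has weight $r$, then
\[
|\wp_{a,\varphi}(\bs\lambda)| \leq 2q^{r \bs\lambda(\varphi)_1} \leq 2q^{r(n-j)}.
\]
So Theorem \ref{central_character_theorem} gives $|\omega_{\bs\lambda}(\bs\nu)| \leq q^{c + sn + s(n-j)}$, which proves (1).

In the situation of (2), every row of $\bs\lambda$ other than the first row of $\bs\lambda(1)$ has length at most $j$. Hence $Q^{-r(n-j)} \wp_{a,\varphi}(\bs\lambda)$ is within $2q^{-n/2}$ of $1$ if $\varphi = \{1\}$, and within $2q^{-n/2}$ of $0$ otherwise. Let $\beta$ be the value of the weight $s$ part of $\Psi_{\bs\nu}$ at these numbers $1$ and $0$, with $\tau = Q^{-n}$. It does not depend on $\bs\lambda$. The terms of lower weight carry an extra factor of modulus at most $q^{-(n-j)}$, so
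\[
\bigl| Q^{sj-2sn} \omega_{\bs\lambda}(\bs\nu) - \beta \bigr| \leq q^{c - n/2}.
\]
For the trivial character this says that $|Q^{-2sn} Z - \beta| \leq q^{c-n/2}$. Thus $|Q^{sj}\omega_{\bs\lambda}(\bs\nu) - Z| \leq q^{c + 2sn - n/2}$, and we divide by $q^{sj} Z$.
\end{proof}

\section{Commutator Fibres for Special Linear and Unitary Groups}
\noindent
Recall that the support $s$ of $g$ is the codimension of its largest eigenspace over $\overline{\F}_q$. If $s < n/2$, the corresponding eigenvalue $z$ is unique, so it lies in $M_1$. Then $g = zg_0$ with $g_0 \in G_n$ and $\rk(g_0-1) = s$. Let $e$ be the order of $z$. For $g \in H_n$, we have $se = 1$ exactly when $g$ is a transvection.

\begin{definition}
Let $\gamma_q = \sum_{i \geq 1} (-1)^{i-1} q^{-i^2}$. For $n \geq 3$ and non-central $g \in H_n$, define
\[
A(g) = \begin{cases}
1 & \text{if } s \geq n/2, \\
K(Q^{-se}) & \text{if } s < n/2 \text{ and } se \geq 2, \\
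n - 1 - \frac{2}{q-1} - \sum_{i \geq 1} \frac{1}{q^i-1} & \text{if $g$ is a transvection and } \epsilon = 1, \\
\gamma_q & \text{if $g$ is a transvection, $\epsilon = -1$ and $n$ is odd}, \\
1 - \gamma_q & \text{if $g$ is a transvection, $\epsilon = -1$ and $n$ is even}.
\end{cases}
\]
\end{definition}

\noindent
For $\chi \in \Irr(G_n)$, let $d_\chi$ be the number of characters of $M_1$ that fix $\chi$ under twisting. The quotient $G_n/H_n$ is cyclic. By Clifford theory, $\chi$ restricts to a sum of $d_\chi$ distinct, $G_n$-conjugate, irreducible characters of $H_n$. The characters of $G_n$ lying above any one of these are the $(q-\epsilon)/d_\chi$ twists of $\chi$. Translation acts freely on $L$, so $d_\chi$ divides $n$. For the same reason, if $\chi$ has depth $j$, then $d_\chi (n-j) \leq n$, and hence $d_\chi \leq j+1$.

\subsection{Elements of Small Support}

\begin{lemma} \label{descent_lemma}
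If $g \in H_n$ has support $s$ with $1 \leq s < n/2$, then
\[
\Bigl| N_{H_n}(g) - \frac{N_{G_n}(g)}{q-\epsilon} \Bigr| \leq q^{c-n/4}.
\]
\end{lemma}
\begin{proof}
The element $g$ has at least $n - 2s > 0$ Jordan blocks of size $1$ with eigenvalue $z$. So it is conjugate into $G_{n-1} \times G_1$, and its centraliser contains elements of every determinant. Therefore its $G_n$-class is a single $H_n$-class, and all constituents of $\chi|_{H_n}$ take the same value at $g$. By \eqref{frobenius},
\[
N_{H_n}(g) = \frac{1}{q-\epsilon} \sum_{\chi \in \Irr(G_n)} d_\chi^2 \, \frac{\chi(g)}{\chi(1)}.
\]
If $d_\chi > 1$, then $\chi$ is fixed by one of the fewer than $n$ nontrivial characters $\eta$ with $\eta^n = 1$. By Lemma \ref{counting_lemma}(3) and Lemma \ref{depth_lemma}, each such $\eta$ fixes at most $36 q^{n/2 - a + 1}$ characters whose longest row has length $a$. By Proposition \ref{ratio_proposition}(1), these satisfy $|\chi(g)|/\chi(1) \leq q^{c - (n-a)}$. Summing over $\eta$ and $a$, and using $d_\chi \leq n$, we bound the difference in the lemma by $n^4 q^{c - n/2}$. This suffices, because $n^4 2^{-n/4}$ is bounded.
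\end{proof}

\begin{proposition} \label{small_support}
If $g \in H_n$ has support $s$ with $1 \leq s < n/2$, then $|N_{H_n}(g) - A(g)| \leq q^{c - n/4}$.
\end{proposition}
\begin{proof}
By Lemma \ref{descent_lemma}, we may replace $N_{H_n}(g)$ with $N' = N_{G_n}(g)/(q-\epsilon)$.

\medskip\noindent
Case 1: $s \geq 2$. By Lemma \ref{depth_lemma} and Proposition \ref{ratio_proposition}(1), the characters of depth greater than $n/4$ contribute at most $\sum_{j > n/4} q^{c + j - sj} \leq q^{c - n/4}$ to $N'$.

A character of depth $j \leq n/4$ has a unique longest row, and this row lies over an orbit of size $1$. So it is, in exactly one way, a twist of a character $\chi^{\bs\lambda}$ with $\bs\lambda(1)_1 = n-j$. Twisting does not change the value at $g \in H_n$. Deleting the first row of $\bs\lambda(1)$ is a bijection from these $\bs\lambda$ to the multipartitions of size $j$, and it preserves $z^{\bs\lambda}$ by \eqref{scalar}. By Proposition \ref{ratio_proposition}(2) and Lemma \ref{counting_lemma}, the characters of depth $j$ therefore contribute $k_{j/e} Q^{-sj}$ to $N'$, with an error of at most $q^{c + j - sj - n/2}$. These errors sum to at most $q^{c-n/2}$. Finally, $\sum_{j \leq n/4} k_{j/e} Q^{-sj}$ is within $q^{c-n/4}$ of $K(Q^{-se})$.

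\medskip
In the remaining cases $s = 1$, and we use Proposition \ref{rank_one_series}. All implied constants below are absolute. On the circle $|u| = q^{-3/4}$ we have $|1 \pm qu| \geq 2^{1/4} - 1$, and $|qu^i| \leq 2^{1 - 3i/4}$ for $i \geq 2$. So $K(u^e)$ and $B(u)$ are $O(1)$ on this circle. Inside it, the only pole of $B(u)$ is a simple pole at $Q^{-1}$, the only pole of $K(u)$ is a simple pole at $q^{-1}$, and $K(u^e)$ has no pole if $e \geq 2$. By Cauchy's theorem, these poles determine the coefficients of $u^n$ up to $O(q^{3n/4})$. Cancelling factors in the product for $B(u)$, we find
\begin{equation} \label{residue}
\lim_{u \to Q^{-1}} (1-Qu) B(u) = 1 - Q^{-1}.
\end{equation}

\medskip\noindent
Case 2: $s = 1$ and $e \geq 2$. Here $b_n = Q^n (1 - Q^{-1}) K(Q^{-e}) + O(q^{3n/4})$ and $k_{n/e} = O(q^{n/2})$. Either formula of Proposition \ref{rank_one_series} gives $N' = K(Q^{-e}) + O(q^{-n/4})$.

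\medskip
Now let $g$ be a transvection, and let $t_n$ be the coefficient of $u^n$ in $K(u)B(u)$. Then $b_n = t_n - k_n$, and the computations below show that $t_n = O(nq^n)$. As $q - \epsilon = \epsilon(Q-1)$, Proposition \ref{rank_one_series} gives
\begin{equation} \label{transvection}
N' = \frac{t_n - (1+\epsilon) k_n}{Q^n (1 - Q^{-1})} + O(nq^{1-n}).
\end{equation}

\medskip\noindent
Case 3: $g$ is a transvection and $\epsilon = 1$. The function $(1-qu)K(u)$ takes the value $1$ at $u = q^{-1}$, so $k_n = q^n + O(q^{3n/4})$. Write $K(u)B(u) = D(u)/(1-qu)^2$, where
\[
D(u) = \prod_{i \geq 1} \frac{(1-u^i)^3}{(1 - qu^{i+1})^2 (1 - q^{-1}u^i)}.
\]
At $u = q^{-1}$ we have $D(u) = 1 - q^{-1}$ and
\[
\frac{uD'(u)}{D(u)} = \sum_{i \geq 1} \frac{-3i + 2(i+1) + (i-1)}{q^i - 1} = \sum_{i \geq 1} \frac{1}{q^i-1}.
\]
Hence
\[
t_n = q^n (1-q^{-1}) \Bigl( n + 1 - \sum_{i \geq 1} \frac{1}{q^i-1} \Bigr) + O(q^{3n/4}).
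\]
Substituting into \eqref{transvection} gives $N' = A(g) + O(q^{-n/4})$.

\medskip\noindent
Case 4: $g$ is a transvection and $\epsilon = -1$. Now $K(u)B(u)$ has two simple poles. At $u = Q^{-1}$ we use \eqref{residue} and
\[
K(Q^{-1}) = \prod_{i \geq 1} \frac{1 + Q^{-i}}{1 + Q^{1-i}} = \frac{1}{2}.
\]
For the other pole, put $\rho = \prod_{i \geq 1} (1-q^{-i})/(1+q^{-i})$. At $u = q^{-1}$ we have $(1-qu)K(u) = \rho^{-1}$ and $B(u) = \frac{1}{2}(1+q^{-1})\rho^2$. Since $1 + q^{-1} = 1 - Q^{-1}$, we get
\[
t_n = \tfrac{1}{2} (1 - Q^{-1}) (Q^n + \rho\, q^n) + O(q^{3n/4}).
\]
By \eqref{transvection}, $N' = \frac{1}{2}(1 + (-1)^n \rho) + O(q^{-n/4})$. This is the required estimate, because Gauss's identity gives $\rho = \sum_{i \in \mathbb{Z}} (-1)^i q^{-i^2} = 1 - 2\gamma_q$.
\end{proof}

\subsection{Elements of Large Support}
For these elements it is enough to use the following bound.

\begin{theorem}[Theorem A, \cite{LT}] \label{LT_theorem}
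There is an absolute constant $c_0 > 0$ with the following property. If $H$ is a finite quasisimple group of Lie type, $\psi \in \Irr(H)$ and $g \in H$, then
\[
\frac{|\psi(g)|}{\psi(1)} \leq \psi(1)^{-c_0 \log|g^H| / \log|H|}.
\]
\end{theorem}

\begin{proposition} \label{large_support}
If $n \geq 25$ and $g \in H_n$ has support $s \geq 4$, then
\[
|N_{H_n}(g) - 1| \leq 36 \sum_{j \geq 1} (j+1) \, q^{j + 1 - c_0 s j/8}.
\]
\end{proposition}
\begin{proof}
In \eqref{centraliser} the exponent of $q$ is at most $n(n-s)$. There are at most $n$ further factors, each at most $3/2$. So $|C_{G_n}(g)| \leq q^{n(n-s) + n}$. Since $q^{n^2-4} \leq |H_n| \leq q^{n^2}$, the $H_n$-class of $g$ has size at least $q^{ns - n - 4} \geq |H_n|^{s/(2n)}$.

Every nontrivial $\psi \in \Irr(H_n)$ lies below a character $\chi$ of some depth $j \geq 1$. As $d_\chi \leq j+1$, Lemma \ref{depth_lemma} shows that there are at most $36(j+1)q^{j+1}$ such $\psi$ for each $j$, and that
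\[
\psi(1) \geq \frac{q^{nj/2}}{4(j+1)3^{j+1}} \geq \frac{q^{nj/2}}{72^j} \geq q^{nj/4}.
\]
Now Theorem \ref{LT_theorem} gives $|\psi(g)|/\psi(1) \leq q^{-c_0 sj/8}$, and we apply \eqref{frobenius}.
\end{proof}

\subsection{All Fibres}

\begin{theorem} \label{main_theorem}
Let $H_n$ be $SL_n(\F_q)$ or $SU_n(\F_q)$. For every $\varepsilon > 0$ there is an $n_0$ such that
\[
|N_{H_n}(g) - A(g)| < \varepsilon
\]
for all $n \geq n_0$, all prime powers $q$, and all non-central $g \in H_n$.
\end{theorem}
\begin{proof}
If $g$ has support $s \geq 2$, then $|A(g) - 1| \leq 9\sum_{j \geq 1} q^{j(1-s)}$ by Lemma \ref{counting_lemma}(1). This bound and the bound in Proposition \ref{large_support} both tend to $0$ as $s \to \infty$, uniformly in $q$. So there is an $s_0$, depending only on $\varepsilon$, such that the theorem holds whenever $s \geq s_0$ and $n \geq 25$. For each of the finitely many $s < s_0$, Proposition \ref{small_support} applies once $n > 2s_0$. Its error term tends to $0$ as $n \to \infty$, uniformly in $q$.
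\end{proof}

\begin{corollary}
Let $H = H_n/Z(H_n)$ be $PSL_n(\F_q)$ or $PSU_n(\F_q)$. As $n \to \infty$, the following hold uniformly in $q$ and in $h \in H$.
\begin{enumerate}
\item If $h \neq 1$, then $N_H(h)$ is the average of $A(g)$ over the preimages $g \in H_n$ of $h$, up to $o(1)$.
\item If $H = PSL_n(\F_q)$, then $N_H(h) \geq 1 - o(1)$.
\item If $h$ is neither the identity nor the image of a transvection, then $\frac{3}{5} - o(1) \leq N_H(h) \leq 10 + o(1)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Lifting pairs from $H$ to $H_n$ shows that $N_H(h)$ is the average of $N_{H_n}(g)$ over the preimages of $h$. So (1) follows from Theorem \ref{main_theorem}. For (2), note that $K(u) \geq 1$ when $0 \leq u < q^{-1}$, and that $N_H(1) \geq 1$.

For (3) we must bound $K(u)$ at $u = Q^{-w}$ with $w \geq 2$. Lemma \ref{counting_lemma}(1) gives $K(u) \leq 1 + 9\sum_{j \geq 1} q^{-j} \leq 10$. If $u > 0$, then $K(u) \geq 1$. Otherwise $\epsilon = -1$ and $u = -x$ with $0 < x \leq q^{-3}$. In the product for $K(u)$, the factors with $i$ even are then at least $1$, and those with $i$ odd are at least $1 - (q+1)x^i$. Hence $K(u) \geq 1 - (q+1)x/(1-x^2) \geq \frac{13}{21} > \frac{3}{5}$.
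\end{proof}

\begin{remark}
Transvections must be excluded from both inequalities in (3). If $n$ is coprime to $q - \epsilon$, then $H = H_n$. In the linear case, $N_H$ then grows like $n$ at a transvection. In the unitary case with $n$ odd, it equals $\gamma_q + o(1)$, and $\gamma_q < 1/q$.
\end{remark}

\begin{thebibliography}{LOST10}

\bibitem[BO00]{BO} S. Bloch and A. Okounkov, \emph{The character of the infinite wedge representation}, Adv. Math. 149 (2000), 1--60.

\bibitem[EO01]{EO} A. Eskin and A. Okounkov, \emph{Asymptotics of numbers of branched coverings of a torus and volumes of moduli spaces of holomorphic differentials}, Invent. Math. 145 (2001), 59--103.

\bibitem[GS09]{GS} S. Garion and A. Shalev, \emph{Commutator maps, measure preservation, and $T$-systems}, Trans. Amer. Math. Soc. 361 (2009), 4631--4651.

\bibitem[Gre55]{Green} J. A. Green, \emph{The characters of the finite general linear groups}, Trans. Amer. Math. Soc. 80 (1955), 402--447.

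\bibitem[GLT20]{GLT} R. M. Guralnick, M. Larsen and P. H. Tiep, \emph{Character levels and character bounds}, Forum Math. Pi 8 (2020), e2.

\bibitem[GH21]{GH} S. Gurevich and R. Howe, \emph{Harmonic analysis on $GL_n$ over finite fields}, Pure Appl. Math. Q. 17 (2021), 1387--1463.

\bibitem[HLR13]{HLR} T. Hausel, E. Letellier and F. Rodriguez-Villegas, \emph{Arithmetic harmonic analysis on character and quiver varieties II}, Adv. Math. 234 (2013), 85--128.

\bibitem[Hil92]{Hildebrand} M. Hildebrand, \emph{Generating random elements in $SL_n(\F_q)$ by random transvections}, J. Algebraic Combin. 1 (1992), 133--150.

\bibitem[IK01]{IK} V. Ivanov and S. Kerov, \emph{The algebra of conjugacy classes in symmetric groups and partial permutations}, J. Math. Sci. 107 (2001), 4212--4230.

\bibitem[KR21]{KR} A. S. Kannan and C. Ryba, \emph{Stable centres II: finite classical groups}, arXiv:2112.01467.

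\bibitem[Kaw85]{Kawanaka} N. Kawanaka, \emph{Generalized Gelfand--Graev representations and Ennola duality}, Adv. Stud. Pure Math. 6 (1985), 175--206.

\bibitem[KO94]{KO} S. Kerov and G. Olshanski, \emph{Polynomial functions on the set of Young diagrams}, C. R. Acad. Sci. Paris S\'er. I Math. 319 (1994), 121--126.

\bibitem[LL21]{LL} M. Larsen and Z. Lu, \emph{Flatness of the commutator map over $SL_n$}, Int. Math. Res. Not. IMRN (2021), 5605--5622.

\bibitem[LT24]{LT} M. Larsen and P. H. Tiep, \emph{Uniform character bounds for finite classical groups}, Ann. of Math. 200 (2024), 1--70.

\bibitem[LOST10]{LOST} M. W. Liebeck, E. A. O'Brien, A. Shalev and P. H. Tiep, \emph{The Ore conjecture}, J. Eur. Math. Soc. 12 (2010), 939--1008.

\bibitem[Lu19]{Lu} Z. Lu, \emph{On commutator fibers over regular semisimple and central elements of $SL_n$}, arXiv:1911.05995.

\bibitem[LS77]{LS} G. Lusztig and B. Srinivasan, \emph{The characters of the finite unitary groups}, J. Algebra 49 (1977), 167--171.

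\bibitem[Mac95]{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, second edition, Oxford University Press, 1995.

\bibitem[Mal14]{Malle} G. Malle, \emph{The proof of Ore's conjecture (after Ellers--Gordeev and Liebeck--O'Brien--Shalev--Tiep)}, S\'eminaire Bourbaki, Ast\'erisque 361 (2014), 325--348.

\bibitem[Neu89]{Neubauer} M. G. Neubauer, \emph{The variety of pairs of matrices with $\operatorname{rank}(AB-BA) \leq 1$}, Proc. Amer. Math. Soc. 105 (1989), 787--792.

\bibitem[Oko97]{Okounkov} A. Okounkov, \emph{Binomial formula for Macdonald polynomials and applications}, Math. Res. Lett. 4 (1997), 533--553.

\bibitem[TV07]{TV} N. Thiem and C. R. Vinroot, \emph{On the characteristic map of finite unitary groups}, Adv. Math. 210 (2007), 707--732.

\bibitem[Wal63]{Wall} G. E. Wall, \emph{On the conjugacy classes in the unitary, symplectic and orthogonal groups}, J. Austral. Math. Soc. 3 (1963), 1--62.

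\end{thebibliography}

\end{document}
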